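\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[The Schr\"odinger equation in weighted $L^p$ spaces]{The Schr\"odinger equation in weighted $L^p$ spaces under Poisson type bounds: the exact class of weights}
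\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the non-negative self-adjoint operators $L$ on $L^2(\R^n)$ whose heat kernel has a Poisson type bound of order $m$ and decay $n+a$, where $0<a\le m$. For $1<p<\infty$ and $s>0$ we find all weights $w$ such that
\[
\|e^{it\tau L}(I+\tau L)^{-s}f\|_{L^p(w)}\le C(1+|t|)^s\|f\|_{L^p(w)},\qquad t\in\R,\ \tau>0,
\]
holds for every such $L$. For $a>1$ and the critical index $s=n|\frac12-\frac1p|$ the answer is $w^{2/(2-p)}\in A_1$. For larger $s$ the polynomial tail can impose a condition that is absent under Gaussian bounds. The estimate is proved for all $a,m>0$, in square function form, on spaces of homogeneous type. Its scalar unweighted case contains the theorem of Chen, Duong, Fan, Li and Yan.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
This paper concerns the solution $u=e^{itL}f$ of the problem
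\[
i\partial_tu+Lu=0,\qquad u(\cdot,0)=f.
\]
Here $L\ge0$ is self-adjoint on $L^2(\R^n)$, and for some $m,a>0$ the kernel of $e^{-tL}$ obeys
\begin{equation}\label{poisson}
|h_t(x,y)|\le Ct^{-n/m}\big(1+t^{-1/m}|x-y|\big)^{-n-a},\qquad x,y\in\R^n,\ t>0.
\end{equation}
Put $\sigma_p=|\frac12-\frac1p|$. Chen, Duong, Fan, Li and Yan \cite[Theorem 1.1]{CDFLY} proved that if $a>[n/2]+1$, then
\begin{equation}\label{old}
\|e^{itL}(I+L)^{-n\sigma_p}f\|_p\le C(1+|t|)^{n\sigma_p}\|f\|_p,\qquad 1<p<\infty.
\end{equation}
We study the weighted and scale invariant strengthening
\begin{equation}\label{goal}
\|e^{it\tau L}(I+\tau L)^{-s}f\|_{L^p(w)}\le C(1+|t|)^s\|f\|_{L^p(w)},\qquad t\in\R,\ \tau>0,
\end{equation}
for $f\in L^2\cap L^p(w)$, and ask for which $a,p,s$ and $w$ it follows from \eqref{poisson}. A weight is a locally integrable function that is positive almost everywhere.

We write $d$ for the distance, $\mu$ for the measure and $V(x,r)=\mu(B(x,r))$, since the following definitions will also be used in metric spaces. Let $\av f_{u,E}=(\mu(E)^{-1}\int_E|f|^u\,d\mu)^{1/u}$, with the supremum if $u=\infty$, and let $w_r(x)=\av w_{1,B(x,r)}$. For $1<p\le2$, $r>0$ and $\theta\ge1$ put
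\[
q=\frac2{2-p},\qquad \ow_{r,\theta}(x)=\av{w_r}_{q,B(x,\theta r)},\qquad \uw_{r,\theta}(x)=\inf_{B(x,\theta r)}w_r .
\]
For $\kappa>0$ define
\[
P_\rho f(x)=\int\frac{(1+d(x,y)/\rho)^{-\kappa}}{V(x,\rho+d(x,y))}f(y)\,d\mu(y),\qquad
T(\theta)=\begin{cases}\theta,&\kappa>1,\\ \theta/\log(e\theta),&\kappa=1,\\ \theta^\kappa,&\kappa<1.\end{cases}
\]
One may think of $T(\theta)$ as the least time in which a wave of unit frequency can cover the distance $\theta$.

\begin{definition}
Let $s\ge0$ and $\kappa>0$. For $1<p\le2$, the class $W_p^{s,\kappa}$ consists of the Muckenhoupt weights $w\in A_p$ such that, for all $r>0$ and $\theta\ge1$,
\begin{align}
\theta^{n\sigma_p}\sup_x\big(\ow_{r,\theta}(x)/\uw_{r,\theta}(x)\big)^{1/p}&\le C\,T(\theta)^s,\tag{W1}\label{W1}\\
\theta^{n\sigma_p-\kappa}\,\|P_{\theta r}\|_{L^p(\uw_{r,\theta})\to L^p(\ow_{r,\theta})}&\le C\,T(\theta)^{s-1}.\tag{W2}\label{W2}
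\end{align}
For $2<p<\infty$, $w\in W_p^{s,\kappa}$ means that $w^{1-p'}\in W_{p'}^{s,\kappa}$.
\end{definition}

Neither condition involves cancellation or a sum over frequencies. The main result says that they are the only obstructions, even in the borderline cases.

\begin{theorem}\label{main0}
Let $a,m,s>0$ and $1<p<\infty$, and let $w$ be a weight on $\R^n$.
\begin{itemize}
\item[(i)] If $w\in W_p^{s,a}$, then \eqref{goal} holds for every non-negative self-adjoint $L$ satisfying \eqref{poisson}.
\item[(ii)] Let $a\le m$. If \eqref{goal} holds for every such $L$, with a constant that may depend on $L$, then $w\in W_p^{s,a}$.
\end{itemize}
\end{theorem}

In two basic cases the class has a simple description.

\begin{coro}\label{cor}
Let $1<a\le m$, $1<p<\infty$ and $s>0$, and let $L$ range over all operators as above.
\begin{itemize}
\item[(i)] Let $p\ne2$ and $s=n\sigma_p$. Then \eqref{goal} holds for all $L$ if and only if $w^{2/(2-p)}\in A_1$.
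\item[(ii)] Let $w=|x|^\gamma$, $\gamma>-n$. Then \eqref{goal} holds for all $L$ if and only if $\gamma<n(p-1)$ and
\[
s\ge\max\Big\{n\sigma_p,\ \frac{|\gamma|}p,\ \Big|\frac{n+\gamma}p-\frac n2\Big|\Big\},
\]
with strict inequality when $p\ne2$ and $\gamma=n(p-2)/2$.
\end{itemize}
The sufficiency statements do not need $a\le m$.
\end{coro}

Condition \eqref{W2} comes from the polynomial tail. It controls waves that spread, make one long jump, and then focus. For $a>1$ we can say exactly when it matters.

\begin{theorem}\label{tail}
Let $\kappa>1$, $1<p\le2$ and $\delta=s-n\sigma_p\ge0$, and put $\Sigma=\min\{\delta,n/2\}+\min\{\delta,n/p'\}$. Then \eqref{W1} implies \eqref{W2} for every $w\in A_p(\R^n)$ if and only if
\begin{equation}\label{thr}
\delta\le\kappa\qquad\text{or}\qquad(\delta-\kappa)\Sigma\le\delta(\delta-1).
\end{equation}
\end{theorem}

Since $\Sigma\le\min\{2\delta,n\}$, condition \eqref{thr} holds if $\delta\le2\kappa-1$ and also if $\delta\ge n$. Hence \eqref{W2} can be dropped under the hypothesis $a>[n/2]+1$ of \cite{CDFLY}, and under Gaussian bounds. On the other hand, let $p=2$ and $1<2a-1<s\le n/2$. Then there is a weight for which \eqref{goal} holds for all operators with Gaussian bounds, but fails for an operator satisfying \eqref{poisson} with $m=a$.

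For the Laplacian, \eqref{old} is due to Miyachi \cite{Mi}. Frequency localized versions under polynomial decay were found by D'Ancona and Nicola \cite{DN} and by Bui, D'Ancona and Nicola \cite{BDN}. Chen, Duong, Li and Yan \cite{CDLY} proved \eqref{old} under Gaussian bounds, and weak type endpoints followed in \cite{CDLSY,Fan}. For oscillatory Fourier multipliers there are the two weight inequalities of Beltran and Bennett \cite{BB} and the endpoint sparse bounds of Beltran, Roos and Seeger \cite{BRS}. For more general operators, sufficient conditions in terms of Muckenhoupt and reverse H\"older classes appear in \cite{DSY,GR,Ch}. Theorem \ref{main0} gives a condition that is also necessary. It includes the endpoint value of $s$ and allows arbitrarily small $a$.

\subsection{General framework and the ideas of the proof}
Let $(X,d,\mu)$ be a metric space with a Borel measure such that $\mu(X)=\infty$ and
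\[
0<V(x,\lambda r)\le C\lambda^nV(x,r)<\infty,\qquad x\in X,\ r>0,\ \lambda\ge1.
\]
Let $L\ge0$ be self-adjoint on $L^2(X)$, and let $V_r$ denote multiplication by $V(\cdot,r)$. We use the hypothesis of \cite{CDFLY}.

\begin{definition}
Let $1\le p_0<2$ and $\kappa,m>0$. The operator $L$ has the property $({\rm PEV}^{\kappa,m}_{p_0,2})$ if
\[
\big\|\chi_{B(x,r)}e^{-r^mL}V_r^{\sigma_{p_0}}\chi_{B(y,r)}\big\|_{p_0\to2}\le C\big(1+d(x,y)/r\big)^{-n-\kappa},\qquad x,y\in X,\ r>0.
\]
\end{definition}

The bound \eqref{poisson} gives this property with $p_0=1$ and $\kappa=a$. So Theorem \ref{main0}(i) is a special case of the next result.

\begin{theorem}\label{main}
Assume $({\rm PEV}^{\kappa,m}_{p_0,2})$ with any $\kappa>0$. Let $p_0<p<p_0'$ and $s\ge0$. Suppose that $w\in W_p^{s,\kappa}\cap A_{p/p_0}$ and $w^{1-p'}\in A_{p'/p_0}$. Then for all $\tau>0$, $t_*\ge1$ and all finite families $t_j\in[-t_*,t_*]$, $f_j\in L^2\cap L^p(w)$,
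\begin{equation}\label{vv}
\Big\|\Big(\sum_j|e^{it_j\tau L}(I+\tau L)^{-s}f_j|^2\Big)^{1/2}\Big\|_{L^p(w)}\le Ct_*^s\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(w)}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The weight $w=1$ is allowed exactly when $\theta^{n\sigma_p}\ls T(\theta)^s$, in particular when $\kappa>1$ and $s=n\sigma_p$. With one function and $\tau=1$ this gives \cite[Theorem 1.3]{CDFLY}. With several functions it is an $R$-bound at the critical index; see \cite{KW} for the role of such bounds.

(ii) Theorem \ref{main0}(ii) is a statement about the whole class, and an individual operator may admit more weights. We do not prove a converse for fixed $m<a$. In that range \eqref{poisson} forces $L$ to be local, and our examples are not.
\end{remark}

The proofs have three main steps.

\smallskip
$\bullet$ \textbf{Step 1.} We bound the group at one frequency on blocks whose size is the distance travelled (Proposition \ref{prop}). The exact size of the tail is needed here. We separate short and long jumps, as is customary for long range lattice systems \cite{GGC}, and use the conjugation of Combes and Thomas \cite{CT}. The exponent $\min\{\kappa,1\}$ in $T$ is that of the free light cone of Tran et al.\ \cite{Tr}.

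\smallskip
$\bullet$ \textbf{Step 2.} For $p<2$ we add the frequencies in $\ell^p$ by a covering lemma that holds for every weight (Lemma \ref{sum}). This replaces the Hardy spaces and the interpolation of \cite{CDFLY}. The lemma is in the spirit of Nagel and Stein \cite{NS}. For the Laplacian without weights, $\ell^p$ summation goes back to Rogers and Seeger \cite{RS}.

\smallskip
$\bullet$ \textbf{Step 3.} For the converse we construct matrices with the optimal spectral gap and a null vector that dominates prescribed profiles (Lemma \ref{zero}). We then plant them in a hierarchical Laplacian. Zero modes were used for transfer between two sites by Yuan et al.\ \cite{Yu}. Weights require arbitrary profiles, which we obtain from path estimates as in \cite{DS} and an iteration of Rubio de Francia type.

\subsection{Applications}
1. Let $L=(-\Delta+W_1)^\beta+W_2$ on $\R^n$, where $0<\beta\le1$ and $0\le W_1,W_2\in L^1_{\rm loc}$. Then \eqref{poisson} holds with $a=m=2\beta$; see \cite[Section 1.3]{CDFLY}, where \eqref{old} is obtained for $n=1$, $\beta>1/2$. Theorem \ref{main} applies for all $n$ and $\beta$. If $\beta>1/2$ and $p\neq2$, it gives \eqref{vv} with $s=n\sigma_p$ whenever $w^{2/(2-p)}\in A_1$.

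2. The same holds for symmetric jump operators on $\R^n$ with a measurable kernel comparable to $|x-y|^{-n-2\beta}$, $0<\beta<1$, by the heat kernel bounds of Chen and Kumagai \cite{CK}.

\subsection{Notation and plan of the paper}
We write $\ls$ and $\approx$ for inequalities with constants that depend only on the fixed data. The uncentred maximal operator is $\M$, and $\M_uf=(\M|f|^u)^{1/u}$. For $f=(f_j)$, $|f|$ is the $\ell^2$ norm. We set $\eps(\theta)=\theta^{-\kappa}T(\theta)\le1$. Note that $T$ is increasing, $T(1)=1$, and $T(\lambda\theta)\le\lambda T(\theta)$ for $\lambda\ge1$.

Section 2 collects preliminaries, and Section 3 contains the off-diagonal estimates. Theorem \ref{main} is proved in Section 4 and Theorem \ref{main0}(ii) in Section 5. Section 6 supplies the results on square functions and weights.

\section{Preliminaries}

\subsection{Dyadic cubes and the property $({\rm PEV}^{\kappa,m}_{p_0,2})$}
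By \cite{Chr,HK} there are $b>1$, $c>0$ and countable Borel partitions $\D_k$, $k\in\Z$, of $X$ with the following properties. The partition $\D_{k+1}$ refines $\D_k$. Each $Q\in\D_k$ has diameter less than $r_Q=r_k=b^{-k}$ and contains a ball $B(x_Q,cr_k)$. A cube is always taken together with its generation, and it is maximal in a family if none of its ancestors belongs to the family. For $Q,Q'\in\D_k$ put
\[
D(Q,Q')=1+\frac{d(x_Q,x_{Q'})}{r_k},\qquad \A^u_kf=\sum_{Q\in\D_k}\av f_{u,Q}\chi_Q,\qquad\A_k=\A_k^2 .
\]
Doubling gives $V(x_Q,\lambda r_k)\ls\lambda^n\mu(Q')$ whenever $D(Q,Q')\le\lambda$. So there are $O(\lambda^n)$ such cubes $Q'$. It also follows that, if $G\ge0$ has the constant value $G_{Q'}$ on each $Q'\in\D_k$, then
\begin{equation}\label{toP}
\sum_{Q'}D(Q,Q')^{-n-\kappa}\Big(\frac{\mu(Q')}{\mu(Q)}\Big)^{1/2}G_{Q'}\ls P_{r_k}G(x),\qquad x\in Q.
\end{equation}
The kernel of $P_\rho$ is comparable to its transpose, and its integral over $d(x,y)\ge\lambda\rho$ is $O(\lambda^{-\kappa})$. Splitting into annuli, we get for $f\ge0$ and $u\ge1$
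\begin{equation}\label{PM}
P_\rho f(x)\ls\sum_{j\ge0}2^{-j\kappa}\av f_{1,B(x,2^j\rho)},\qquad
P_{r_k}\A_k^uf(x)\ls\sum_{j\ge0}2^{-j\kappa}\av f_{u,B(x,2^{j+1}r_k)}.
\end{equation}

For a bounded operator $B$ on $L^2(X)$ define
\begin{align*}
\|B\|_{(k)}&=\sup_{Q,Q'\in\D_k}D(Q,Q')^{n+\kappa}\|\chi_QB\chi_{Q'}\|_{2\to2},\\
\|B\|_{(k,p_0)}&=\sup_{Q,Q'\in\D_k}D(Q,Q')^{n+\kappa}\mu(Q')^{\sigma_{p_0}}\|\chi_QB\chi_{Q'}\|_{p_0\to2}.
\end{align*}
H\"older's inequality gives $\|B\|_{(k)}\le\|B\|_{(k,p_0)}$, and $({\rm PEV}^{\kappa,m}_{p_0,2})$ gives $\|e^{-r_k^mL}\|_{(k,p_0)}\ls1$. For any $Q''$, one of $D(Q,Q'')$ and $D(Q'',Q')$ is at least $D(Q,Q')/2$. Hence, as for the matrices of Jaffard \cite{Ja},
\begin{equation}\label{alg}
\|AB\|_{(k)}\ls\|A\|_{(k)}\|B\|_{(k)},\qquad\|AB\|_{(k,p_0)}\ls\|A\|_{(k)}\|B\|_{(k,p_0)}.
\end{equation}
Also $L$ is injective. Indeed, for a fixed ball $B_0$ with centre $x$ we have $\|e^{-r_k^mL}\chi_{B_0}\|_{p_0\to2}\ls V(x,r_k)^{-\sigma_{p_0}}\to0$ as $r_k\to\infty$. By duality, every $f\in\ker L$ vanishes on $B_0$.

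\subsection{Weights and square functions}
A weight is in $A_p$ if $\av w_{1,B}\av{w^{1-p'}}_{1,B}^{p-1}\le C$ for all balls $B$, and in $A_1$ if $\M w\le Cw$ almost everywhere. We use the following standard facts for $w\in A_p$, $1<p<\infty$; see \cite{ST}. The operator $\M$ is bounded on $L^p(w)$. For subsets $E$ of a ball $B$ or of a cube $Q$, and for some $\eta>0$,
\begin{equation}\label{Ap}
\Big(\frac{\mu(E)}{\mu(B)}\Big)^p\ls\frac{w(E)}{w(B)},\qquad\frac{w(E)}{w(Q)}\ls\Big(\frac{\mu(E)}{\mu(Q)}\Big)^\eta .
\end{equation}
In particular $w\,d\mu$ is doubling, and $w_{r_Q}\approx\av w_{1,Q}$ on $Q$.

Call a family of operators $\Psi_kf=(\psi_{k,j}(r_k^mL)f_j)_j$ \emph{admissible} if all $\psi_{k,j}$ are supported in one compact interval of $(0,\infty)$ and form a bounded set in $C^\infty$. Put
\[
S_\Psi f=\Big(\sum_k(\A_k\Psi_kf)^2\Big)^{1/2}.
\]

\begin{lemma}\label{LP}
If $\Psi$ is admissible, $p_0<p<\infty$ and $w\in A_{p/p_0}$, then $\|S_\Psi f\|_{L^p(w)}\ls\|f\|_{L^p(w)}$ for all $f\in L^2(X;\ell^2)$.
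\end{lemma}

We postpone the proof to Section 6.

\section{Off-diagonal estimates}

\subsection{Off-diagonal estimates for unitary groups}

\begin{proposition}\label{prop}
Let $B$ be bounded and self-adjoint, with $\|B\|_{(k)}\le K$. Let $\theta=b^\ell$ with an integer $\ell\ge0$, and let $|v|\le T(\theta)$. Then for $R,R'\in\D_{k-\ell}$,
\[
\|\chi_Re^{ivB}\chi_{R'}\|_{2\to2}\le C_K\Big(e^{-D(R,R')}+\eps(\theta)D(R,R')^{-n-\kappa}\Big).
\]
\end{proposition}

\begin{proof}
Let $B_0$ be the sum of the blocks $\chi_QB\chi_{Q'}$, $Q,Q'\in\D_k$, with $D(Q,Q')\le\theta$, and let $B_1=B-B_0$. Both operators are bounded and self-adjoint. Let $\psi$ be the bounded function whose value on $Q\in\D_k$ is
\[
\psi_Q=\min\{d(x_Q,x_{R'}),d(x_R,x_{R'})\}/(\theta r_k).
\]
Since $|\psi_Q-\psi_{Q'}|\le D(Q,Q')/\theta$, Schur's test gives
\[
\|e^\psi B_0e^{-\psi}-B_0\|_{2\to2}\ls\frac1\theta\sup_Q\sum_{D(Q,Q')\le\theta}D(Q,Q')^{1-n-\kappa}\ls\frac1\theta\sum_{1\le2^j\le\theta}2^{j(1-\kappa)}\ls\frac1{T(\theta)}.
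\]
Therefore $\|e^\psi e^{ivB_0}e^{-\psi}\|_{2\to2}\le e^{C|v|/T(\theta)}\ls1$. We have $\psi\le1$ on $R'$ and $\psi\ge D(R,R')-2$ on $R$, so
\[
\|\chi_Re^{ivB_0}\chi_{R'}\|_{2\to2}\ls e^{-D(R,R')}.
\]
In particular $\|e^{ivB_0}\|_{(k-\ell)}\ls1$ for all $|v|\le T(\theta)$.

Each of $R,R'$ contains $O(\theta^n)$ cubes of $\D_k$, and
\begin{equation}\label{DD}
\theta+D(Q,Q')\approx\theta D(R,R')\qquad\text{for }Q\subset R,\ Q'\subset R'.
\end{equation}
The non-zero blocks of $B_1$ have $D(Q,Q')>\theta$. Hence $\|\chi_RB_1\chi_{R'}\|_{2\to2}\ls\theta^n(\theta D(R,R'))^{-n-\kappa}$, that is, $\|B_1\|_{(k-\ell)}\ls\theta^{-\kappa}$. Expand $e^{iv(B_0+B_1)}$ in its Dyson series. By \eqref{alg},
\[
\|e^{ivB}-e^{ivB_0}\|_{(k-\ell)}\ls\sum_{j\ge1}\frac{(C|v|\theta^{-\kappa})^j}{j!}\ls\eps(\theta).\qedhere
\]
\end{proof}

\subsection{Off-diagonal estimates for smooth spectral multipliers}

\begin{lemma}\label{calc}
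If $F$ ranges over a bounded subset of $C_c^\infty(\R)$, then $\|F(r_k^mL)\|_{(k,p_0)}\ls1$ uniformly in $k$. If all $F_j$ lie in such a set, then
\begin{equation}\label{pt}
\A_k\big((F_j(r_k^mL)f_j)_j\big)\ls P_{r_k}\A_k^{p_0}f,\qquad f\in L^2(X;\ell^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=e^{-r_k^mL}$. Given $v\in\R$, take the least $\theta=b^\ell\ge1$ with $T(\theta)\ge|v|$. Proposition \ref{prop} and \eqref{DD} give $\|e^{ivB}\|_{(k)}\ls\theta^{n+\kappa}$, which grows at most polynomially in $v$. As in \cite{COSY,CDFLY}, write $F(r_k^mL)=G(B)B$, where $G(z)=F(-\log z)/z$ is in $C_c^\infty(0,\infty)$. Fourier inversion gives $\|G(B)\|_{(k)}\ls1$, and \eqref{alg} proves the first claim.

Since $p_0\le2$, Minkowski's inequality gives $(\sum_j\|f_j\|_{L^{p_0}(Q')}^2)^{1/2}\le\|f\|_{L^{p_0}(Q')}$. Thus
\[
\big\|\chi_Q\big(F_j(r_k^mL)\chi_{Q'}f_j\big)_j\big\|_2\ls D(Q,Q')^{-n-\kappa}\mu(Q')^{1/2}\av f_{p_0,Q'}.
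\]
Summing over $Q'$ and using \eqref{toP}, we obtain \eqref{pt}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The hypotheses and the conclusion are unchanged when $(p,w)$ is replaced by $(p',w^{1-p'})$. We therefore assume $p\le2$. Put $\beta=np\sigma_p=n(1-p/2)$. For a cube $R$ with $r_R\ge r_k$ let
\[
\omega_k(R)=\min\{\av w_{1,Q}:Q\in\D_k,\ Q\subset R\}.
\]

\subsection{The estimate at one frequency}

\begin{lemma}\label{one}
Let $B,k,\ell,\theta$ be as in Proposition \ref{prop}, and let $Ug=(e^{iv_jB}g_j)_j$ with $|v_j|\le T(\theta)$. If $w\in W_p^{s,\kappa}$, then
\[
T(\theta)^{-sp}\|\A_kUg\|_{L^p(w)}^p\ls\theta^{-\beta}\sum_{R\in\D_{k-\ell}}\mu(R)\,\omega_k(R)\,\av g_{2,R}^p .
\]
\end{lemma}

\begin{proof}
Write $r=r_k$, $\ow=\ow_{r,\theta}$ and $\uw=\uw_{r,\theta}$. If $x\in R\in\D_{k-\ell}$, then $R\subset B(x,\theta r)$, and these two sets have comparable measure. Hence
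\begin{equation}\label{env}
\av{w_r}_{q,R}\ls\ow(x),\qquad\uw(x)\ls\omega_k(R).
\end{equation}
The function $\A_kUg$ is constant on the cubes of $\D_k$. So H\"older's inequality gives
\begin{equation}\label{hol}
\int_R(\A_kUg)^pw\,d\mu\ls\mu(R)\av{Ug}_{2,R}^p\av{w_r}_{q,R}\ls\av{Ug}_{2,R}^p\int_R\ow\,d\mu .
\end{equation}
Let $G=\A_{k-\ell}g$ and $y_R=(\mu(R)\omega_k(R))^{1/p}G_R$. By Proposition \ref{prop} and \eqref{toP}, for $x\in R$,
\[
\av{Ug}_{2,R}\ls G^\sharp_R+\eps(\theta)P_{\theta r}G(x),\qquad G_R^\sharp=\sum_{R'}e^{-D(R,R')}\Big(\frac{\mu(R')}{\mu(R)}\Big)^{1/2}G_{R'}.
\]
By \eqref{W2} and \eqref{env},
\[
\eps(\theta)\|P_{\theta r}G\|_{L^p(\ow)}\ls\theta^{-n\sigma_p}T(\theta)^s\|y\|_{\ell^p}.
\]

To treat $G^\sharp$, let $x\in R$ and $D=D(R,R')$. The ball $B(x,3D\theta r)$ contains $R'$, and $\ow(x)\ls D^{n/q}\,\ow_{r,3D\theta}(x)$. Since $1/(pq)=\sigma_p$, condition \eqref{W1} with $3D\theta$ in place of $\theta$ yields
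\[
\theta^{n\sigma_p}\ow(x)^{1/p}\ls D^sT(\theta)^s\omega_k(R')^{1/p}.
\]
As $\mu(R)\ls D^n\mu(R')$, it follows that
\[
G_R^\sharp\Big(\int_R\ow\,d\mu\Big)^{1/p}\ls\theta^{-n\sigma_p}T(\theta)^s\sum_{R'}e^{-D(R,R')}D(R,R')^{s+n}y_{R'}.
\]
The matrix on the right is bounded on $\ell^p$ by Schur's test. Summing \eqref{hol} over $R$ proves the lemma.
\end{proof}

\subsection{Summation over the frequencies}

\begin{lemma}\label{sum}
Let $p<2$ and let $w$ be any weight. For $k\ge k_0$ let $\theta_k=b^{\ell_k}$, with integers $\ell_k\ge0$, and let $F_k\ge0$ be constant on the cubes of $\D_k$. Then
\[
\sum_{k\ge k_0}\theta_k^{-\beta}\sum_{R\in\D_{k-\ell_k}}\mu(R)\omega_k(R)\av{F_k}_{2,R}^p\ls\Big(1+\sum_{k\ge k_0}\theta_k^{-\beta}\Big)\int\big(\sup_kF_k\big)^pw\,d\mu .
\]
\end{lemma}

\begin{proof}
For $j\in\Z$ consider the cubes $Q\in\D_k$, $k\ge k_0$, on which $F_k>2^j$, and let $\mathcal S_j$ be the family of the maximal ones. These partition the set $\{\sup_kF_k>2^j\}$. We have
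\[
F_k^2\le\sum_j4^{j+1}\sum_{S\in\mathcal S_j,\ r_S\ge r_k}\chi_S.
\]
Since $p/2<1$, the left side in the lemma is at most $\sum_j2^{(j+1)p}\sum_{S\in\mathcal S_j}\sum_{k:\,r_k\le r_S}I(S,k)$, where
\[
I(S,k)=\theta_k^{-\beta}\sum_{R\in\D_{k-\ell_k}}\mu(R)\omega_k(R)\Big(\frac{\mu(S\cap R)}{\mu(R)}\Big)^{p/2}.
\]
If $\theta_kr_k\le r_S$, only cubes $R\subset S$ contribute, and $I(S,k)\le\theta_k^{-\beta}w(S)$. If $\theta_kr_k>r_S$, only the ancestor $R$ of $S$ contributes. It satisfies $\omega_k(R)\mu(S)\le w(S)$ and $\mu(R)\ls(\theta_kr_k/r_S)^n\mu(S)$. So in this case
\[
I(S,k)\le\theta_k^{-\beta}\Big(\frac{\mu(R)}{\mu(S)}\Big)^{1-p/2}w(S)\ls\Big(\frac{r_k}{r_S}\Big)^\beta w(S).
\]
Thus $\sum_kI(S,k)\ls(1+\sum_k\theta_k^{-\beta})w(S)$. It remains to note that $\sum_j2^{jp}w(\{\sup_kF_k>2^j\})\ls\int(\sup_kF_k)^pw\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Uf=t_*^{-s}(e^{it_j\tau L}(I+\tau L)^{-s}f_j)_j$. Choose a real $\phi\in C_c^\infty(0,\infty)$ with $\sum_k\phi(r_k^m\lambda)^2=1$ for $\lambda>0$. Put $\Phi_k=\phi(r_k^mL)$ and $H_k=\A_k\,\mathcal U\Phi_kf$. Since $L$ is injective, $\sum_k\Phi_k^2=I$ strongly. For $g\in L^2(X;\ell^2)$ this gives
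\[
|\langle\mathcal Uf,g\rangle|\le\sum_k\int H_k\,\A_k\Phi_kg\,d\mu\le\Big\|\Big(\sum_kH_k^2\Big)^{1/2}\Big\|_{L^p(w)}\|S_\Phi g\|_{L^{p'}(w^{1-p'})}.
\]
By Lemma \ref{LP} it is enough to bound the first factor by $C\|f\|_{L^p(w)}$.

Put $u_k=\tau r_k^{-m}$ and
\[
\psi_{k,j}(\lambda)=\begin{cases}t_*^{-s}e^{it_ju_k\lambda}(1+u_k\lambda)^{-s}\phi(\lambda),&t_*u_k\le1,\\ (u_k^{-1}+\lambda)^{-s}\phi(\lambda),&t_*u_k>1.\end{cases}
\]
These functions define an admissible family $\Psi$, with bounds independent of $\tau,t_*,t_j$. Let $F_k=\A_k\Psi_kf$. If $t_*u_k\le1$, then $H_k=F_k$, and Lemma \ref{LP} takes care of these terms.

Now let $t_*u_k>1$. Choose a real $h\in C_c^\infty(\R)$ with $h(\lambda)=\lambda$ on the support of $\phi$, and put $B_k=h(r_k^mL)$. Then $\|B_k\|_{(k)}\ls1$ by Lemma \ref{calc}, and
\[
(\mathcal U\Phi_kf)_j=(t_*u_k)^{-s}e^{it_ju_kB_k}(\Psi_kf)_j .
\]
Let $\theta_k=b^{\ell_k}\ge1$ be minimal with $T(\theta_k)\ge t_*u_k$. Then $T(\theta_k)\le bt_*u_k$ and $\theta_k\ge t_*u_k$. Since $p\le2$, Lemma \ref{one} gives
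\[
\Big\|\Big(\sum_{t_*u_k>1}H_k^2\Big)^{1/2}\Big\|_{L^p(w)}^p\le\sum_{t_*u_k>1}\|H_k\|_{L^p(w)}^p\ls\sum_{t_*u_k>1}\theta_k^{-\beta}\sum_{R\in\D_{k-\ell_k}}\mu(R)\omega_k(R)\av{F_k}_{2,R}^p .
\]
If $p=2$, the right side is at most $\int\sum_kF_k^2\,w\,d\mu$. If $p<2$, then $\sum_k\theta_k^{-\beta}\ls1$, and Lemma \ref{sum} applies. In both cases the right side is at most $C\|S_\Psi f\|_{L^p(w)}^p$. Lemma \ref{LP} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main0}(ii)}

In this section $X=\R^n$ and $\kappa=a\le m$. We assume that \eqref{goal} holds for every $L$ satisfying \eqref{poisson}.

\subsection{Reduction to matrices}
Let $E_k$ be the operator that averages over the cubes $Q_{k,x}=8^{-k}(x+[0,1)^n)$, $x\in\Z^n$. Put $\lambda_k=8^{km}$ and $L_0=\sum_k\lambda_k(E_{k+1}-E_k)$. For a bounded decreasing $F$ with $F(\infty)=0$, summation by parts gives
\begin{equation}\label{abel}
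F(L_0)=\sum_k\big(F(\lambda_{k-1})-F(\lambda_k)\big)E_k .
\end{equation}
Write $z_k=8^kt^{1/m}$ and $\Delta=t^{-1/m}|x-y|$. By \eqref{abel}, the heat kernel of $L_0$ is at most
\[
Ct^{-n/m}\sum_{k:\,z_k\Delta\le\sqrt n}z_k^{n+m}e^{-cz_k^m}\ls t^{-n/m}(1+\Delta)^{-n-m}.
\]
So $L_0$ satisfies \eqref{poisson}. By \eqref{abel} again, $(I+L_0/\lambda_k)^{-s}f\ge cE_kf$ for $f\ge0$. Hence \eqref{goal} with $t=0$ shows that the $E_k$ are uniformly bounded on $L^p(w)$. Testing on $(w+\eta)^{1-p'}\chi_{Q_{k,x}}$ and letting $\eta\to0$ gives the $A_p$ inequality on the cubes $Q_{k,x}$.

The same argument applies to each of the nested grids $8^{-k}(x+\iota/7+[0,1)^n)$, $\iota\in\{0,1\}^n$. Every ball lies in a cube of comparable size from one of them. Thus $w\in A_p$. By duality we may now assume that $p\le2$.

Let $J=2^n(2n+1)$ and $\mathbb V=\Z^n\times\{1,\dots,J\}$. For matrices on $\mathbb V$ put
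\[
\|A\|_\J=C_*\sup(1+|x-y|)^{n+a}|A((x,j),(y,j'))|,
\]
with $C_*$ so large that this norm is submultiplicative and dominates the operator norm on $\ell^2$. Let $\omega^k(x)=\av w_{1,Q_{k,x}}$, regarded as a weight on $\mathbb V$. The maximal theorem shows that $\|A\|_{\ell^p(\omega^k)\to\ell^p(\omega^k)}\ls\|A\|_\J$, uniformly in $k$.

\begin{lemma}\label{trans}
There is $k_0$ such that
\[
\|e^{ivA}\|_{\ell^p(\omega^k)\to\ell^p(\omega^k)}\ls(1+|v|)^s
\]
for all $|k|\ge k_0$, all $v\in\R$, and all self-adjoint $A$ with finitely many non-zero entries and $\|A\|_\J\le1$.
\end{lemma}

\begin{proof}
Since $J\le8^n-1$, each $Q_{k,x}$ carries $J$ orthonormal Walsh functions of mean zero that are constant on its children. They define an isometry $U_k$ from $\ell^2(\mathbb V)$ into the range of $E_{k+1}-E_k$. Since $w$ is doubling,
\[
\|U_kg\|_{L^p(w)}\approx8^{-kn\sigma_p}\|g\|_{\ell^p(\omega^k)}.
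\]

Suppose that the lemma is false. Then there are distinct integers $k_j$, matrices $A_j$ as in the statement, and numbers $v_j$, $j\ge1$, such that the norm of $e^{iv_jA_j}$ on $\ell^p(\omega^{k_j})$ exceeds $j2^{js}(1+|v_j|)^s$. Define
\[
L=L_0+\sum_{j\ge1}2^{-j}\lambda_{k_j}U_{k_j}A_jU_{k_j}^* .
\]
This is an orthogonal sum of bounded positive operators, so it is non-negative and self-adjoint. The $j$th term of $e^{-tL}-e^{-tL_0}$ is $U_ke^{-t\lambda_k}(e^{-2^{-j}t\lambda_kA_j}-I)U_k^*$, where $k=k_j$. The matrix between $U_k$ and $U_k^*$ has $\J$-norm at most $2^{-j}t\lambda_ke^{-t\lambda_k/2}$. So the kernel of this term is bounded by
\[
C2^{-j}t^{-n/m}z_k^{n+m}e^{-z_k^m/2}(1+z_k\Delta)^{-n-a}\ls2^{-j}t^{-n/m}(1+\Delta)^{-n-a},
\]
because $1+z_k\Delta\ge\min\{z_k,1\}(1+\Delta)$ and $a\le m$. Hence $L$ satisfies \eqref{poisson}.

Take $\tau=1/\lambda_{k_j}$ and $t=2^jv_j$ in \eqref{goal}. We have $\tau LU_{k_j}=U_{k_j}(I+2^{-j}A_j)$. The binomial series shows that $(2I+2^{-j}A_j)^s$ is uniformly bounded on $\ell^p(\omega^{k_j})$. So the norm of $e^{iv_jA_j}$ is $O((1+2^j|v_j|)^s)$, a contradiction.
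\end{proof}

By Fourier inversion, for a fixed $F\in C_c^\infty(\R)$, for $|k|\ge k_0$, and for finite self-adjoint matrices with $\|A\|_\J\ls1$,
\begin{equation}\label{FA}
\|F(T(N)A)\|_{\ell^p(\omega^k)\to\ell^p(\omega^k)}\ls T(N)^s,\qquad N\ge1.
\end{equation}

\subsection{Matrices with a prescribed null vector}
Let $N$ be a power of $2$, and let $\G=(\Z/2N\Z)^n$ with its periodic distance.

\begin{lemma}\label{poin}
There are finitely many real functions $\Lambda_e$ on $\G$ with sum zero, supported in sets $S_e$, and orthonormal vectors $\xi_e\in\ell^2(\G\times\{1,\dots,2n\})$, with the following properties, uniformly in $N$.
\begin{itemize}
\item[(a)] $\sum_e|\xi_e(x,j)||\Lambda_e(y)|\ls(1+|x-y|)^{-n-a}$.
\item[(b)] For $\nu\ge0$ put $\E(\nu,\gamma)=\sum_e(\min_{S_e}\nu)|\langle\gamma,\Lambda_e\rangle|^2$. There are probability vectors $\nu_z$ on $\G$, one for each $z\in\G$, and a linear functional $\gamma\mapsto\gamma_*$, such that
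\[
|\gamma(z)-\gamma_*|^2\ls T(N)^2\,\E(\nu_z,\gamma)\qquad\text{for all $\gamma$ and $z$}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The form $\E$ is increasing, homogeneous and superadditive in $\nu$. Let $\partial_1,\dots,\partial_n$ be the forward differences. Let $\Gamma_z$ be a shortest lattice path from $0$ to $z$; it has $O(N)$ points.

\smallskip
\noindent\textbf{Case 1: $a>1$.} Take the functionals $\langle\gamma,\Lambda_e\rangle=\partial_j\gamma(x)$, with their two-point supports and $\xi_e=\delta_{(x,j)}$. Let $\gamma_*=\gamma(0)$ and let $\nu_z$ be uniform on $\Gamma_z$. Then (a) is clear, and (b) is the Cauchy--Schwarz inequality along $\Gamma_z$.

\smallskip
\noindent\textbf{Case 2: $a<1$.} Identify $\G$ with $\{0,\dots,2N-1\}^n$, and let $h_e$ be its orthonormal Haar functions of mean zero. Let $S_e$ be the dyadic cube that supports $h_e$, and $l_e$ its side. Take $\Lambda_e=l_e^{-a}h_e$, and $\xi_e=h_e$ in the first copy of $\G$. The sum in (a) is at most $\sum_{S_e\ni x,y}l_e^{-n-a}$, which proves (a). If $\gamma_*$ is the mean of $\gamma$, then
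\[
|\gamma(z)-\gamma_*|^2\le\Big(\sum_{S_e\ni z}l_e^{a-n/2}|\langle\gamma,\Lambda_e\rangle|\Big)^2\ls N^a\sum_{S_e\ni z}l_e^{a-n}|\langle\gamma,\Lambda_e\rangle|^2 .
\]
The function $\sum_{S_e\ni z}l_e^{a-n}\chi_{S_e}$ has total mass $O(N^a)$. Taking its normalization as $\nu_z$ gives (b).

\smallskip
\noindent\textbf{Case 3: $a=1$.} Let $H=[\frac12\log_2N]$ and $l=2^H$. For $0\le h\le H$ let $\varphi_h$ be the probability vector proportional to $\prod_j(2^h-|x_j|)_+$. Then $\varphi_h\ls2^{-hn}$ and $|\partial_j\varphi_h|\ls2^{-h(n+1)}$. We keep the functionals of Case 1 and add the functionals
\[
\tilde\partial_j\gamma(x)=\sum_{h=0}^H(\partial_j\varphi_h*\gamma)(x),\qquad S_e=\{y:|y-x|_\infty\le l\},\qquad\xi_e=\delta_{(x,n+j)}.
\]
Summing over $2^h\ge|x-y|_\infty$ gives (a). Put $\gamma_*=(\varphi_H*\gamma)(0)$.

Apply the argument of Case 1 to a shortest path from $y$ to $z$, and average in $y$ against $\varphi_H(z-y)$. This gives a probability vector $\nu'$ with
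\[
|\gamma(z)-(\varphi_H*\gamma)(z)|^2\ls l^2\,\E(\nu',\gamma).
\]
Next we use the identity
\[
(H+1)\,\partial_j(\varphi_H*\gamma)=\varphi_H*\tilde\partial_j\gamma+\sum_{h=0}^H(\varphi_H-\varphi_H*\varphi_h)*\partial_j\gamma .
\]
Here $\varphi_H-\varphi_H*\varphi_h$ is $O(2^{h-H}l^{-n})$ and is supported in $|x|_\infty\le2l$. Let $Y$ and $Y^*$ be the closed neighbourhoods of $\Gamma_z$ of radii $2l$ and $3l$ in the maximum norm. Then $|Y^*|\ls Nl^{n-1}$, and each point is within $2l$ of at most $O(l)$ points of $\Gamma_z$. Summing the identity along $\Gamma_z$, we get
\[
|(\varphi_H*\gamma)(z)-\gamma_*|\ls\frac{l^{1-n}}{H+1}\sum_{x\in Y}\sum_j\big(|\partial_j\gamma(x)|+|\tilde\partial_j\gamma(x)|\big).
\]
Let $\nu''$ be uniform on $Y^*$. By the Cauchy--Schwarz inequality, the square of the right side is at most $C(N/(H+1))^2\E(\nu'',\gamma)$. Both $l$ and $N/(H+1)$ are $O(T(N))$. So (b) holds with $\nu_z=(\nu'+\nu'')/2$.
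\end{proof}

By a \emph{block} we mean a translate $R\subset\Z^n$ of $\{0,\dots,N-1\}^n$. We identify $R$ with $R\times\{1\}\subset\mathbb V$.

\begin{lemma}\label{zero}
There is $c_0=c_0(n,a)>0$ with the following property. Let $R$ be a block, and let $g_1,g_2,g_3\ge0$ be unit vectors in $\ell^2(R)$. Then there is a self-adjoint matrix $\mathcal H$ on $R\times\{1,\dots,J\}$ such that $\|\mathcal H\|_\J\ls1$, the non-zero eigenvalues of $T(N)\mathcal H$ have modulus at least $4c_0$, and the orthogonal projection $\Pi$ onto $\ker\mathcal H$ satisfies
\[
\langle\Pi g_j,g_{j'}\rangle\ge1/8,\qquad 1\le j,j'\le3 .
\]
\end{lemma}

\begin{proof}
We may take $R=\{0,\dots,N-1\}^n\subset\G$. Define $\mathcal K\nu=\sum_z\nu(z)\nu_z$ and
\[
\nu=\tfrac14\big(g_1^2+g_2^2+g_3^2+|\G|^{-1}\big),\qquad\pi=\sum_{h\ge0}2^{-h-1}\mathcal K^h\nu .
\]
Then $\pi$ is a positive probability vector, $\pi\ge g_j^2/8$, and $\mathcal K\pi\le2\pi$. For $g\in\ell^2(\G)$ put $\gamma=g/\sqrt\pi$ and
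\[
\mathsf Dg=\sum_e\big(\min_{S_e}\pi\big)^{1/2}\langle\gamma,\Lambda_e\rangle\,\xi_e .
\]
By Lemma \ref{poin}(a), the entries of $\mathsf D$ are $O((1+|x-y|)^{-n-a})$. Clearly $\mathsf D\sqrt\pi=0$. By Lemma \ref{poin}(b) and superadditivity,
\[
\|g-\gamma_*\sqrt\pi\|_2^2=\sum_z\pi(z)|\gamma(z)-\gamma_*|^2\ls T(N)^2\E(\mathcal K\pi,\gamma)\le2T(N)^2\|\mathsf Dg\|_2^2 .
\]
Thus $\sqrt\pi$ spans $\ker\mathsf D$, and the non-zero singular values of $\mathsf D$ are at least $4c_0/T(N)$ for a suitable $c_0$. Let
\[
\mathcal H=\begin{pmatrix}0&\mathsf D^*\\ \mathsf D&0\end{pmatrix}\quad\text{on }\ell^2(\G\times\{0,\dots,2n\}).
\]
It has the required gap, and $\Pi g=\langle g,\sqrt\pi\rangle\sqrt\pi$ for $g\in\ell^2(\G\times\{0\})$. Since $\langle g_j,\sqrt\pi\rangle\ge8^{-1/2}$, we get $\langle\Pi g_j,g_{j'}\rangle\ge1/8$.

Finally, fold $\G$ onto $R$ by applying $x\mapsto\min\{x,2N-1-x\}$ in each coordinate. This map is $2^n$-to-one, fixes $R$, and does not increase distances. So $\G\times\{0,\dots,2n\}$ can be identified with $R\times\{1,\dots,J\}$ in such a way that each point lies over its image and $R\times\{0\}$ becomes $R\times\{1\}$. Then $\|\mathcal H\|_\J\ls1$.
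\end{proof}

\subsection{Proof of \eqref{W1} and \eqref{W2}}
Fix $r$ and $\theta$. Choose $k$ with $|k|\ge k_0$ and $8^{-k}\approx r$, and write $\omega=\omega^k$. Then $w_r\approx\omega(x)$ on $Q_{k,x}$. We identify a block with the union of the corresponding cubes $Q_{k,x}$. Choose a power of two $N\approx\theta$ so large that every ball of radius $\theta r$ lies in some block.

For a block $R$ let $\overline\omega_R=\av\omega_{q,R}$ and $\underline\omega_R=\min_R\omega$. We use three unit vectors in $\ell^2(R)$. The first, $f_R$, is the point mass at a minimum of $\omega$. The second, $g_R$, is proportional to $\omega^{q/2}$ if $p<2$, and is the point mass at a maximum of $\omega$ if $p=2$. The third is $u_R=N^{-n/2}\chi_R$. Since $qp'/2+1-p'=q$ for $p<2$, we have
\begin{equation}\label{norms}
\|f_R\|_{\ell^p(\omega)}=\underline\omega_R^{1/p},\qquad\|g_R\|_{\ell^{p'}(\omega^{1-p'})}=N^{-n\sigma_p}\,\overline\omega_R^{-1/p}.
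\end{equation}
Let $\mathcal H_R$ be the matrix of Lemma \ref{zero} for these three vectors, extended by zero to $\mathbb V$.

If $F\in C_c^\infty(-c_0,c_0)$ and $F(0)=1$, then $F(T(N)\mathcal H_R)$ is the projection onto $\ker\mathcal H_R$. So \eqref{FA} and \eqref{norms} give
\[
1/8\ls T(N)^sN^{-n\sigma_p}(\underline\omega_R/\overline\omega_R)^{1/p}
\]
for every block. This proves \eqref{W1}.

For \eqref{W2} we use the blocks $N\alpha+\{0,\dots,N-1\}^n$, $\alpha\in\Z^n$, and index the objects above by $\alpha$. Let $\alpha,\alpha'$ run through a finite set, and define
\[
\Gamma_{\alpha\alpha'}=(1+|\alpha-\alpha'|)^{-n-a},\qquad K=\sum_{\alpha,\alpha'}\Gamma_{\alpha\alpha'}\langle\cdot,u_{\alpha'}\rangle u_\alpha,\qquad\mathcal H=\sum_\alpha\mathcal H_\alpha .
\]
Then $\|K\|_{2\to2}\ls1$ and $\|N^{-a}K\|_\J+\|\mathcal H\|_\J\ls1$. Let $A=\mathcal H+\eta N^{-a}K$, where $\eta=\eta(n,a)>0$ is small. Thus
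\[
T(N)A=T(N)\mathcal H+\zeta K,\qquad\zeta=\eta\,\eps(N)\le\eta,
\]
and this matrix has no spectrum in $c_0<|z|<3c_0$. Take $F\in C_c^\infty(-3c_0,3c_0)$ with $F(z)=z$ on $[-c_0,c_0]$, and put $G_z=(z-T(N)\mathcal H)^{-1}$. The Neumann series gives
\[
F(T(N)A)=\sum_{h\ge0}\frac{\zeta^h}{2\pi i}\oint_{|z|=2c_0}z\,G_z(KG_z)^h\,dz .
\]
Let $\Pi$ project onto $\ker\mathcal H$. Then $G_z-\Pi/z$ is holomorphic for $|z|<4c_0$. So the term $h=0$ vanishes, and the term $h=1$ equals $\zeta\,\Pi K\Pi$. On the contour, $G_z$ is block diagonal and uniformly bounded. Also $\sum_{\alpha''}\Gamma_{\alpha\alpha''}\Gamma_{\alpha''\alpha'}\ls\Gamma_{\alpha\alpha'}$. Hence the $(\alpha,\alpha')$ block of the sum of the remaining terms has norm $O(\zeta^2\Gamma_{\alpha\alpha'})$. Since
\[
\langle\Pi K\Pi f_{\alpha'},g_\alpha\rangle=\Gamma_{\alpha\alpha'}\langle\Pi f_{\alpha'},u_{\alpha'}\rangle\langle\Pi u_\alpha,g_\alpha\rangle\ge\Gamma_{\alpha\alpha'}/64,
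\]
for small $\eta$ we obtain
\[
\operatorname{Re}\langle F(T(N)A)f_{\alpha'},g_\alpha\rangle\ge\zeta\,\Gamma_{\alpha\alpha'}/128 .
\]
Now test \eqref{FA} on non-negative combinations of the $f_{\alpha'}$ and of the $g_\alpha$. By \eqref{norms}, and since the finite set was arbitrary,
\begin{equation}\label{disc}
\eps(N)N^{n\sigma_p}\|\Gamma\|_{\ell^p(\underline\omega)\to\ell^p(\overline\omega)}\ls T(N)^s .
\end{equation}

It remains to pass from blocks to balls. Among $\alpha$ and its neighbours, let $\alpha^+$ maximize $\overline\omega$ and let $\alpha^-$ minimize $\underline\omega$. On the block $\alpha$ we have $\ow_{r,\theta}\ls\overline\omega_{\alpha^+}$ and $\uw_{r,\theta}\gtrsim\underline\omega_{\alpha^-}$. There we also have $|P_{\theta r}f|\ls\sum_{\alpha'}\Gamma_{\alpha^+(\alpha')^-}\,c_{\alpha'}$, where $c_{\alpha'}$ is the mean of $|f|$ on the block $\alpha'$. The maps $\alpha\mapsto\alpha^\pm$ are at most $3^n$-to-one. Hence \eqref{disc} implies \eqref{W2}, and Theorem \ref{main0}(ii) is proved. \qed

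\section{Results on square functions and weights: proofs of Lemma \ref{LP}, Corollary \ref{cor} and Theorem \ref{tail}}

\subsection{The square function}
We follow the method of Duong and McIntosh \cite{DM} and of Blunck and Kunstmann \cite{BK}, and then use a good-$\lambda$ inequality; compare \cite{AM}.

\begin{proof}[Proof of Lemma \ref{LP}]
By the spectral theorem, $S=S_\Psi$ is bounded on $L^2$.

\smallskip
\noindent\textbf{Step I: weak type $(p_0,p_0)$.} Let $f\in L^{p_0}\cap L^2$ and $\lambda>0$. Let $Q$ run through the maximal cubes with $\av f_{p_0,Q}>\lambda$, let $\Omega$ be their union, and put $f_Q=f\chi_Q$. Then $\av f_{p_0,Q}\ls\lambda$, $|f|\le\lambda$ almost everywhere outside $\Omega$, and $\mu(\Omega)\le\lambda^{-p_0}\|f\|_{p_0}^{p_0}$. Choose $F\in C_c^\infty(\R)$ equal to $1$ on an interval that contains $0$ and the supports of all $\psi_{k,j}$. Write
\[
f=f\chi_{X\setminus\Omega}+\sum_Qh_Q+\sum_Q(f_Q-h_Q),\qquad h_Q=F(r_Q^mL)f_Q .
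\]
If $Q\in\D_k$ and $g\in L^2$, then \eqref{pt} and \eqref{PM} give
\[
|\langle h_Q,g\rangle|\ls\lambda\int P_{r_k}\chi_Q\cdot\A_kg\,d\mu\ls\lambda\int_Q\M_2g\,d\mu .
\]
By Kolmogorov's inequality, $\int_E\M_2g\,d\mu\ls\mu(E)^{1/2}\|g\|_2$. So $\sum h_Q$ converges in $L^2$ and has norm $O(\lambda\mu(\Omega)^{1/2})$. The $L^2$ bound for $S$ therefore handles the first two parts of $f$.

If $r_k\ge r_Q$, then $\Psi_k(f_Q-h_Q)=0$. If $r_k<r_Q$, then \eqref{pt} applies uniformly to the functions $\psi_{k,j}(\cdot)(1-F((r_Q/r_k)^m\,\cdot))$. It gives $\A_k\Psi_k(f_Q-h_Q)\ls P_{r_k}\A_k^{p_0}f_Q$. The function $\A_k^{p_0}f_Q$ is supported in $Q$ and has integral $O(\lambda\mu(Q))$. Thus
\[
\int_{X\setminus B(x_Q,2r_Q)}S(f_Q-h_Q)\,d\mu\ls\sum_{r_k<r_Q}(r_k/r_Q)^\kappa\lambda\mu(Q)\ls\lambda\mu(Q).
\]
The balls $B(x_Q,2r_Q)$ have total measure $O(\mu(\Omega))$, so Chebyshev's inequality finishes this step.

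\smallskip
\noindent\textbf{Step II: weights.} Put $c_Q=\av{\Psi_kf}_{2,Q}$ for $Q\in\D_k$, and replace all but finitely many $c_Q$ by zero. It suffices to bound $\tilde S=(\sum c_Q^2\chi_Q)^{1/2}$, which lies in $L^p(w)$. The set $\{\tilde S>\lambda\}$ is the disjoint union of the maximal cubes $Q_0$ for which the sum of $c_Q^2$ over $Q_0$ and its ancestors exceeds $\lambda^2$. Let $B_0=B(x_{Q_0},2r_{Q_0})$. On $Q_0$, by \eqref{pt} and \eqref{PM},
\begin{align*}
\tilde S&\le\lambda+S(f\chi_{B_0})+\sum_{r_k\le r_{Q_0}}\A_k\Psi_k(f\chi_{X\setminus B_0})\\
&\le\lambda+S(f\chi_{B_0})+C\sum_{r_k\le r_{Q_0}}(r_k/r_{Q_0})^\kappa\inf_{Q_0}\M_{p_0}f .
\end{align*}
If $\inf_{Q_0}\M_{p_0}f\le\gamma\lambda$ and $\gamma$ is small, Step I gives $\mu(Q_0\cap\{\tilde S>2\lambda\})\ls\gamma^{p_0}\mu(Q_0)$. By \eqref{Ap},
\[
w\big(\{\tilde S>2\lambda,\ \M_{p_0}f\le\gamma\lambda\}\big)\ls\gamma^{p_0\eta}\,w(\{\tilde S>\lambda\}).
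\]
For small $\gamma$ this yields $\|\tilde S\|_{L^p(w)}\ls\|\M_{p_0}f\|_{L^p(w)}\ls\|f\|_{L^p(w)}$.
\end{proof}

\subsection{The classes $W_p^{s,\kappa}$}
Let $X=\R^n$, $\kappa>1$, $p\le2$, $w\in A_p$ and $\delta=s-n\sigma_p$. Write $\rho=\theta r$, $\ow=\ow_{r,\theta}$ and $\uw=\uw_{r,\theta}$, and let $\|\cdot\|$ be the operator norm from $L^p(\uw)$ to $L^p(\ow)$. Conditions \eqref{W1} and \eqref{W2} become
\[
\ow\ls\theta^{p\delta}\,\uw\qquad\text{and}\qquad\|P_\rho\|\ls\theta^{\delta+\kappa-1}.
\]
The mean of $w_r$ on $B(x,\rho)$ is comparable to $w_\rho(x)$, so $\uw\ls w_\rho\ls\ow$. Moreover $w_\rho\in A_p$ uniformly in $\rho$. Indeed, it is comparable to a constant on each ball of radius at most $\rho$, and on larger balls one uses $w_\rho^{1-p'}\le(w^{1-p'})_\rho$. Therefore
\begin{equation}\label{mid}
\|P_\rho\|\ls\|\M\|\ls\sup(\ow/w_\rho)^{1/p}\,\sup(w_\rho/\uw)^{1/p}.
\end{equation}
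In particular, \eqref{W1} implies \eqref{W2} if $\ow\ls w_\rho$ or if $w_\rho\ls\uw$.

\begin{proof}[Proof of Corollary \ref{cor}]
The stated conditions are invariant under $(p,w)\mapsto(p',w^{1-p'})$, so let $p\le2$. By Theorem \ref{main0} it suffices to identify $W_p^{s,a}$.

(i) If $w^q\in A_1$, then $w\in A_1\subset A_p$. By Jensen's inequality,
\[
\ow(x)\ls\av w_{q,B(x,2\rho)}\ls\operatorname*{ess\,inf}_{B(x,2\rho)}w\le\uw(x).
\]
So \eqref{W1} holds with $\delta=0$, and \eqref{W2} follows from \eqref{mid}. Conversely, let $r\to0$ in \eqref{W1} with $\rho$ fixed. Fatou's lemma and Lebesgue's differentiation theorem give $w^q\in A_1$.

(ii) We have $|x|^\gamma\in A_p$ exactly when $-n<\gamma<n(p-1)$, and then $w_r\approx(r+|x|)^\gamma$. Thus $\ow\ls w_\rho$ if $\gamma\ge0$, and $w_\rho\ls\uw$ if $\gamma\le0$. So only \eqref{W1} matters. The ratio $\ow/\uw$ is bounded for $|x|\ge2\rho$. Integrating over balls near the origin, we find
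\begin{equation}\label{power}
\sup_x(\ow/\uw)^{1/p}\approx\begin{cases}\theta^{\gamma/p},&\gamma\ge0,\\ 1,&-n/q<\gamma<0,\\ \log^{\sigma_p}(e\theta),&\gamma=-n/q<0,\\ \theta^{-\gamma/p-n\sigma_p},&\gamma<-n/q.\end{cases}
\end{equation}
Since $-n/q=n(p-2)/2$, comparison with $\theta^\delta$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Assume \eqref{W1}. On $B(x,\rho)$ we have $\theta^{-n(p-1)}w_\rho(x)\ls w_r\ls\theta^nw_\rho(x)$ by \eqref{Ap}. Interpolating between the mean and the supremum of $w_r$ gives $\ow\ls\theta^{np/2}w_\rho$. Together with \eqref{W1} and \eqref{mid}, these bounds show that $\|\M\|\ls\theta^\Sigma$.

Let $M^jf(x)=\av f_{1,B(x,2^j\rho)}$. By H\"older's inequality, Fubini's theorem and \eqref{W1},
\[
M^j\ow\ls\ow_{r,2^{j+1}\theta}\ls(2^j\theta)^{p\delta}\,\uw .
\]
Since $\int(M^jf)^p\,\ow\le\int|f|^pM^j\ow$, we get $\|M^j\|\ls(2^j\theta)^\delta$. Now \eqref{PM} yields
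\[
\|P_\rho\|\ls\sum_{j\ge0}2^{-j\kappa}\min\{(2^j\theta)^\delta,\theta^\Sigma\}\ls\begin{cases}\theta^\delta\log(e\theta),&\delta\le\kappa,\\ \theta^{\kappa+\Sigma(1-\kappa/\delta)},&\delta>\kappa.\end{cases}
\]
Under \eqref{thr} this is $O(\theta^{\delta+\kappa-1})$, which is \eqref{W2}.

Now suppose that \eqref{thr} fails. Choose $0<\alpha_+<\min\{\delta,n/2\}$ and $0<\alpha_-<\min\{\delta,n/p'\}$ such that $\Sigma'=\alpha_++\alpha_-$ satisfies
\begin{equation}\label{fail}
\Sigma'(1-\kappa/\delta)>\delta-1 .
\end{equation}
Then $\Sigma'>\delta$. For large $N$ put $Z=N^{\Sigma'/\delta}$, and let $K_+,K_-$ be cubes of side $Z$ at distance $Z$ from each other. Define
\[
v_\pm(x)=\min\Big\{1,\frac{1+\operatorname{dist}(x,N\Z^n\cap K_\pm)}N\Big\},\qquad w^{(N)}=v_+^{-p\alpha_+-n/q}\,v_-^{p\alpha_-}.
\]
Both exponents lie in $(-n,n(p-1))$, so $w^{(N)}\in A_p$ uniformly in $N$. Its average at scale $r$ is comparable to the same expression with $1+r+\operatorname{dist}$ in place of $1+\operatorname{dist}$.

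We check \eqref{W1}. If $\rho\le Z/10$, at most one of the two factors matters on $B(x,2\rho)$, and the computation \eqref{power} gives $\ow/\uw\ls\theta^{p\alpha_\pm}\le\theta^{p\delta}$. If $\rho>Z/10$, then
\[
\ow/\uw\ls1+\Big(\frac N{1+r}\Big)^{p\Sigma'}\le1+\Big(\frac Z{1+r}\Big)^{p\delta}\ls\theta^{p\delta}.
\]
So \eqref{W1} holds uniformly in $N$. For $r=1$ and $\theta=nN$, however, we have $\ow\gtrsim N^{p\alpha_+}$ on $K_+$, $\uw\ls N^{-p\alpha_-}$ on $K_-$, and $P_\rho\chi_{K_-}\gtrsim(N/Z)^\kappa$ on $K_+$. Hence $\|P_\rho\|\gtrsim N^{\kappa+\Sigma'(1-\kappa/\delta)}$. By \eqref{fail}, the constant in \eqref{W2} tends to infinity with $N$.

To obtain a single weight, take $N_j\to\infty$, and let $w$ be a product of translates of the $w^{(N_j)}$. We keep the bounded sets $\Omega_j$ on which these differ from $1$ disjoint. There are increasing numbers $C_j\ge nN_j$, independent of the translations, with two properties. The product $v$ of the first $j$ factors lies between $C_j^{-1}$ and $C_j$. Also, $v$ and $v^{1-p'}$ have means in $[\frac12,2]$ on all balls of radius at least $C_j$. Place $\Omega_j$ at distance at least $10C_j^{1+2/(p\delta)}$ from the earlier sets.

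Suppose that $B(x,2\rho)$ meets several of these sets, and let $j$ be the largest index involved. Then $\rho\ge C_j^{1+2/(p\delta)}$, so the $A_p$ inequality holds on $B(x,\rho)$. Moreover, either $r\ge C_j$ and $\ow(x)/\uw(x)\le4$, or $r<C_j$ and $\ow(x)/\uw(x)\le C_j^2\le\theta^{p\delta}$. The remaining balls see at most one factor. Thus $w$ is in $A_p$ and satisfies \eqref{W1}, but not \eqref{W2}.
\end{proof}

\end{document}
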